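\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Reid's recipe and monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exmpl}[theorem]{Example}
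\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Logvinenko's theorem that Reid's recipe governs the
derived McKay correspondence for a finite abelian $G\subset\SL_3(\CC)$ with
isolated quotient singularity. The main observation is that the markings at an
exceptional divisor are the characters in the minimal free resolution of a
monomial space curve. The proof uses neither sink-source graphs nor variation of
GIT quotient, and it yields the purity of the transforms instead of assuming it.
\end{abstract}

\maketitle

\section{Introduction}\label{section-intro}

For a finite subgroup $G\subset\SL_2(\CC)$, the McKay correspondence
\cite{McK80} matches the non-trivial irreducible representations $\rho$ of $G$
with the exceptional curves on the minimal resolution of $\CC^2/G$.
Gonzalez-Sprinberg and Verdier \cite{GSV83} explained it by an isomorphism in
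$K$-theory. Kapranov and Vasserot \cite{KV00} lifted this to a derived
equivalence, which takes the skyscraper sheaf $\cO_0\otimes\rho$ to the sheaf
$\cO(-1)$ on the corresponding curve.

For $G\subset\SL_3(\CC)$, Bridgeland, King and Reid \cite{BKR01} proved that
$Y=G\text{-}\Hilb\CC^3$ is a crepant resolution of $\CC^3/G$ and that its
universal family defines an equivalence $\Phi\colon D(Y)\to D^G(\CC^3)$. Let
$\Psi$ be the inverse of $\Phi$. Cautis and Logvinenko \cite{CL09} took the
objects $\Psi(\cO_0\otimes\rho)$ as the basis of a McKay correspondence in
dimension three. For abelian $G$ with isolated singularity they proved
\emph{purity}: each of these objects has only one non-zero cohomology sheaf.
They also conjectured the following description, which Logvinenko then proved.
We write $\cL_\chi$ for the tautological line bundles, and $\Exc(Y)$ both for the
set of irreducible exceptional divisors and for their reduced sum.

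\begin{theorem}[{\cite[Theorem 1.1]{Log10}}]\label{theorem-shapes}
Suppose that $G\subset\SL_3(\CC)$ is finite and abelian and that the singular
locus of $\CC^3/G$ is the origin. For every character $\chi$ of $G$, the object
$\Psi(\cO_0\otimes\chi)$ has one of the forms
\[
\cL_\chi^{-1}\otimes\cO_E,\qquad \cL_\chi^{-1}\otimes\cO_{E\cap E'},\qquad
\mathcal{F}[1],\qquad \cO_Y(\Exc(Y))\otimes\cO_{\Exc(Y)}[2],
\]
where $E,E'\in\Exc(Y)$ and $\mathcal F$ is a coherent sheaf whose support is a
union of exceptional divisors.
\end{theorem}

Which form occurs is decided by \emph{Reid's recipe}. This is a combinatorial
rule, introduced by Reid \cite{Rei97} and worked out in general by Craw
\cite{Cra05}, that marks the compact toric curves and divisors of $Y$ with
characters of $G$. Its original purpose was to produce a basis of $H^*(Y,\ZZ)$.
We recall it in Section~\ref{subsection-recipe}. Our aim is a simple proof of the
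main theorem of \cite{Log10}, from which Theorem~\ref{theorem-shapes} follows.

\begin{theorem}[{\cite[Theorem 1.2]{Log10}}]\label{theorem-main}
Let $G$ be as in Theorem~\ref{theorem-shapes}, let $\chi$ be a character of $G$
and put $F_\chi=\Psi(\cO_0\otimes\chi)$. Then:
\begin{enumerate}
\item $\chi$ marks $E\in\Exc(Y)$ if and only if
$F_\chi\simeq\cL_\chi^{-1}\otimes\cO_E$.
\item $\chi$ marks the curve $C$ and no other curve if and only if
$F_\chi\simeq\cL_\chi^{-1}\otimes\cO_C$.
\item $\chi$ marks more than one curve if and only if $F_\chi$ is concentrated in
degree $-1$. In this case $\Supp\cH^{-1}(F_\chi)$ is the union of those
$E\in\Exc(Y)$ on which $\chi$ marks at least two curves.
\item $\chi$ marks nothing if and only if it is the trivial character $\chi_0$,
and this holds if and only if
$F_\chi\simeq\cO_Y(\Exc(Y))\otimes\cO_{\Exc(Y)}[2]$.
\end{enumerate}
\end{theorem}

The proof in \cite{Log10} starts from three results of \cite{CL09}: purity, a
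formula for the cohomology of a cube of line bundles, and the classification of
sink-source graphs on the McKay quiver. It matches these graphs with the vertices
of the toric fan, case by case. It also uses a wall-crossing result of Craw and
Ishii \cite[Proposition 9.3]{CI04}, and Craw's theorem that each non-trivial
character appears once in the recipe \cite[Corollary 4.6]{Cra05}.

Later work has gone in two directions. Cautis, Craw and Logvinenko \cite{CCL17}
developed the combinatorial method to cover all abelian $G$ and to compute the
sheaves in case (3). Bocklandt, Craw and Quintero V\'elez \cite{BCQ15}, for dimer
models, and Craw, Lin and Yamagishi \cite{CLY26}, for all finite
$G\subset\SL_3(\CC)$, proved purity for non-trivial representations and described
the possible supports by varying the GIT quotient. The argument of \cite{CLY26}
dispenses with the cohomology formula. The main theorems of these two papers are
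stated in terms of walls and do not include the comparison with the markings.
Given purity, Craw \cite{Cra21} showed that the comparison, at the level of
supports, is Gale dual to the description in \cite{Cra05} of the relations among
the $\cL_\chi$.

Our proof uses none of these results. Beyond standard toric geometry and
commutative algebra, it needs the equivalence $\Phi$ and the list of vertex types
by which Reid's recipe is defined. It has three steps.
\begin{itemize}
\item Over a line transverse to $E\in\Exc(Y)$, the universal family is the
$G$-orbit of a monomial curve in $\CC^3$. Its equations have the characters that
mark at least two curves in $E$, and its syzygies have the characters that mark
$E$. This determines the divisors in the support of each $\cH^i(F_\chi)$
(Proposition~\ref{prps-divisors}).
\item If $\chi$ marks a curve $C$, then $\cO_0\otimes\chi$ is a quotient of
$\Phi(\cO_C(-1))$. This forces either $\cH^0(F_\chi)=0$ or
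$F_\chi\simeq\cO_C(-1)$ (Proposition~\ref{prps-marked}).
\item If a curve in $\Supp\cH^0(F_\chi)$ is not marked by $\chi$, then that
support contains exactly one of the two toric divisors through the curve. This is
the Mayer--Vietoris sequence for the boundary of a triangle
(Proposition~\ref{prps-unmarked}).
\end{itemize}

The two resolutions in the first step are the ones Herzog \cite{Her70} found for
monomial space curves. Their numerical counterparts are the virtual bundles of
\cite{Rei97,Cra05}. The simplicial complexes in the third step are versions of the
squarefree divisor complexes of \cite{BH97}. We have not seen either tool applied
to Reid's recipe before. The material of Section~\ref{section-preliminaries} is
essentially known. We indicate its sources there and, apart from the two inputs
named above, include proofs.

\section{Preliminaries}\label{section-preliminaries}

From now on $G$ is as in Theorem~\ref{theorem-shapes}; in particular $G\neq1$. We
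choose coordinates in which it acts diagonally, and set $R=\CC[x,y,z]$ and
$\fm=(x,y,z)$. The character of a Laurent monomial $w$ is $\kappa(w)$, and we
shorten $\chi\kappa(w)$ and $\chi\kappa(w)^{-1}$ to $\chi w$ and $\chi/w$. We
identify $G$-sheaves on $\CC^3$ with $G$-equivariant $R$-modules, so that
$\cO_0\otimes\chi$ is the simple module $S_\chi=(R/\fm)\otimes\chi$.

\subsection{\texorpdfstring{$G$-$\Hilb\CC^3$}{G-Hilb}}\label{subsection-ghilb}

The scheme $Y$ is the fine moduli space of \emph{$G$-clusters}, the quotients of
$R$ by $G$-invariant ideals that are isomorphic to the regular representation.
The universal cluster is a quotient
\[
R\otimes\cO_Y\twoheadrightarrow\cM=\bigoplus_\psi\cL_\psi .
\]
Here $\cL_\psi$ is a line bundle generated by the monomials of character $\psi$,
and $\cL_{\chi_0}=\cO_Y$. We write $\cM_p$ for the cluster at $p\in Y$. By
\cite{BKR01}, the Hilbert--Chow map $\pi\colon Y\to\CC^3/G$ is a crepant
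resolution, and
\begin{equation}\label{eqn-phi}
\Phi(F)=\bigoplus_\psi\mathbf{R}\Gamma(Y,\cL_\psi\otimes F),
\end{equation}
with $R$ acting through $\cM$, is an equivalence of bounded derived categories.
Note that $\Phi(\cO_p)=\cM_p$.

The variety $Y$ is toric \cite{Nak01,CR02}. Let $M\subset\ZZ^3$ be the lattice of
invariant Laurent monomials and let $N\subset\mathbb{Q}^3$ be its dual. The fan of
$Y$ is the cone over a triangulation $\Sigma$ of the \emph{junior simplex}
$\Delta$, the convex hull of the three standard basis vectors. The vertices of
each triangle form a basis of $N$. A vertex $e$ gives a divisor $E_e$, along which
$w\in M$ vanishes to order $e(w)$. In particular
\begin{equation}\label{eqn-xyz}
\operatorname{div}(xyz)=\sum_e E_e .
\end{equation}
As the singularity is isolated, every vertex other than the three corners is
interior. Hence $\Exc(Y)$ consists of the $E_e$ with $e$ interior, and their union
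is $\pi^{-1}(0)$. An interior edge $(e,f)$ gives a curve
$E_e\cap E_f\simeq\mathbb P^1$. These are all the toric curves in $\pi^{-1}(0)$,
and we call them the \emph{exceptional curves}.

\subsection{Reid's recipe}\label{subsection-recipe}

For an interior edge $(e,f)$, write a generator of $M\cap e^\perp\cap f^\perp$ as
$m/m'$, with $m,m'\in R$ coprime monomials. Neither is $1$, because $e+f$ has
positive coordinates. We call $m:m'$ the \emph{ratio} of the edge, or of the
corresponding curve. Both are \emph{marked} by the character
$\kappa(m)=\kappa(m')$.

An interior vertex $e$, and with it the divisor $E_e$, is marked according to its
type. The types are read off from the construction of $\Sigma$ in \cite{CR02};
see \cite[\S2 and Lemmas 3.1--3.4 with their proofs]{Cra05}. Up to permuting
$x,y,z$ there are three. The exponents $a,b,c,a',b',c'$ below are positive.

\begin{description}
\item[Case 1] There are three edges at $e$, with ratios $x^a:y^b$, $y^b:z^c$ and
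$z^c:x^a$. The vertex is marked by $\kappa(x^a)^2=\kappa(x^az^c)$.

\item[Case 2] Two edges at $e$ lie on a line from a corner of $\Delta$, with ratio
$x^a:y^b$, and there are one or two edges on each side of this line. Two of the
edges off the line have ratios of the form $z^c:x^iy^j$ with the same $c$. No
character other than $\kappa(x^a)$ and $\kappa(z^c)$ marks two edges at $e$. The
vertex is marked by $\kappa(x^az^c)$.

\item[Case 3] There are six edges at $e$, forming three lines with ratios
\[
x^{a+a'}:y^{b}z^{c'},\qquad y^{b+b'}:z^{c}x^{a'},\qquad z^{c+c'}:x^{a}y^{b'}.
\]
The vertex is marked by both $\kappa(x^{a+a'}y^{b'})$ and
$\kappa(x^{a+a'}z^{c})$.
\end{description}

\subsection{\texorpdfstring{$G$}{G}-clusters along an exceptional curve}

A monomial $u\in R$ \emph{survives} on an irreducible subvariety $D\subset Y$ if
the section $u$ of $\cL_{\kappa(u)}$ is not identically zero on $D$. Every factor
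of a surviving monomial survives. The next lemma is a form of Nakamura's $G$-igsaw
transformation \cite{Nak01}; compare \cite[Lemma 7.2]{Cra05} and
\cite[\S2.3]{Log10}.

\begin{lemma}\label{lemma-curve}
Let $C$ be an exceptional curve with ratio $m:m'$, and put
$d_\psi=\deg\cL_\psi|_C$. For each $\psi$ we have $d_\psi\geq0$, and there is a
monomial $w_\psi\in R$ such that the monomials of character $\psi$ surviving on
$C$ are exactly
\begin{equation}\label{eqn-survivors}
w_\psi\, m^i\,(m')^{d_\psi-i},\qquad 0\leq i\leq d_\psi .
\end{equation}
They form a basis of $H^0(\cL_\psi|_C)$. If $\chi$ marks $C$, then $d_\chi=1$. In
particular $\chi_0$ marks no curve.
\end{lemma}

\begin{proof}
The function $\lambda=m/m'$ is a coordinate on $C$. The quotient of two surviving
monomials of character $\psi$ is an element of $M$ invertible at the generic point
of $C$, so it is a power of $\lambda$. Choose monomials $u$ and $u'=u\lambda^d$
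that generate $\cL_\psi$ at $\lambda=0$ and at $\lambda=\infty$ respectively. Every
surviving monomial is regular at both points, so it equals $u\lambda^i$ with
$0\leq i\leq d$. These monomials generate $\cL_\psi|_C$. Hence $u$ vanishes only at
$\infty$, where it has order $d$, and $d=d_\psi$. As $m$ and $m'$ are coprime, the
equation $um^d=u'(m')^d$ gives $u=w_\psi(m')^d$ for a monomial $w_\psi$. So all the
$u\lambda^i$ with $0\leq i\leq d$ are monomials in $R$, and they form a basis of
$H^0(\cL_\psi|_C)$.

If every $d_\psi$ were zero, all clusters on $C$ would be defined by the same
monomial ideal, which is absurd. So some $d_\psi$ is positive, and $m$ and $m'$
survive, being factors of surviving monomials. They therefore appear in the list
\eqref{eqn-survivors} for $\psi=\chi$. Since they are coprime and different from
$1$, we get $w_\chi=1$ and $d_\chi=1$. Finally, $d_{\chi_0}=0$.
\end{proof}

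\subsection{The transforms as Koszul complexes}

By \eqref{eqn-phi}, $\Hom(R\otimes\psi,\Phi(F))=\Hom(\cL_\psi^{-1},F)$ for all $F$.
Hence $\Psi(R\otimes\psi)=\cL_\psi^{-1}$, compatibly with multiplication by
monomials. Applying $\Psi$ to the Koszul resolution of $S_\chi$, we find that
$F_\chi$ is the dual of the complex
\begin{equation}\label{eqn-koszul}
K_\chi\colon\quad \cL_\chi\longrightarrow
\cL_{\chi x}\oplus\cL_{\chi y}\oplus\cL_{\chi z}\longrightarrow
\cL_{\chi/x}\oplus\cL_{\chi/y}\oplus\cL_{\chi/z}\longrightarrow\cL_\chi ,
\end{equation}
placed in degrees $0,\dots,3$; compare \cite{IN00,CL09}. This is the $\chi$-part of
the Koszul complex of $x,y,z$ on $\cM$. It is exact off $\pi^{-1}(0)$, because
there $x,y,z$ generate the unit ideal of $\cM$.

Let $Z_\chi\subset\pi^{-1}(0)$ be the zero scheme of the first map of $K_\chi$.
Directly from the definition,
\begin{equation}\label{eqn-socle}
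\cH^0(F_\chi)=\cL_\chi^{-1}\otimes\cO_{Z_\chi},\qquad\quad
p\in Z_\chi\iff S_\chi\text{ embeds in }\cM_p .
\end{equation}
Socles are used in this way in \cite{CI04,BCQ15}. The shortening of the complex in
the next proof appears in \cite[\S3]{CLY26}, and the treatment of $\chi_0$ through
the dual complex follows \cite{BCQ15,CCL17}.

\begin{lemma}\label{lemma-koszul}
\mbox{}
\begin{enumerate}
\item $Z_\chi$ is a reduced union of closures of torus orbits.
\item If $\chi\neq\chi_0$, then $\cH^i(F_\chi)=0$ for $i\neq-1,0$, and
$\Supp\cH^{-1}(F_\chi)$ is a union of exceptional divisors.
\item $\cH^i(K_{\chi_0})=0$ for $i\neq2,3$. The support of $\cH^2(K_{\chi_0})$ is a
union of exceptional divisors, and $\cH^3(K_{\chi_0})=\cO_{\Exc(Y)}$.
\end{enumerate}
The unions here may be empty.
\end{lemma}

\begin{proof}
The map $x\colon\cL_\psi\to\cL_{\psi x}$ is a factor of multiplication by $xyz$. By
\eqref{eqn-xyz}, on each toric chart $\CC^3\subset Y$ it is a unit times a
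squarefree monomial in the coordinates. The same holds for $y$ and $z$. Ideals
generated by squarefree monomials are radical, so the zero schemes of the first
and last maps of $K_\chi$ are reduced unions of orbit closures. This proves (1).

Suppose $0\to P\to P'\to P''$ is a complex of vector bundles on $Y$ that is exact
off $\pi^{-1}(0)$. Then $P\to P'$ is injective, so $P'/P$ has projective dimension
at most $1$. By the Auslander--Buchsbaum formula its associated points have
codimension at most $1$. The cohomology at $P'$ is a subsheaf of $P'/P$ supported
in $\pi^{-1}(0)$, so its support is a union of exceptional divisors.

At a point $p$, the cokernel of the last map of $K_\chi$ is the $\chi$-part of
$\cM_p/\fm\cM_p$. This module is $S_{\chi_0}$ for $p\in\pi^{-1}(0)$ and zero
otherwise. So for $\chi\neq\chi_0$ the last map is surjective, and $F_\chi$ is
quasi-isomorphic to a complex of vector bundles in degrees $-2,-1,0$. The previous
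paragraph now gives (2).

For $\chi=\chi_0$ the last map vanishes exactly on $\pi^{-1}(0)$. Its zero scheme
is reduced, so its cokernel is $\cO_{\Exc(Y)}$. The first map vanishes nowhere,
since $\fm\cdot1=0$ in $\cM_p$ would give $|G|=1$. So $K_{\chi_0}$ is
quasi-isomorphic to a complex of vector bundles in degrees $1,2,3$, and (3)
follows in the same way.
\end{proof}

\section{Main results}

We first compute the transforms at the generic point of an exceptional divisor.
In view of \eqref{eqn-socle}, part (2) below recovers \cite[Lemma 9.1]{CI04}.

\begin{prps}\label{prps-divisors}
Let $E\in\Exc(Y)$ and let $\chi$ be any character.
\begin{enumerate}
\item Each of $\Supp\cH^{-1}(F_\chi)$ and $\Supp\cH^2(K_\chi)$ contains $E$ if and
only if $\chi$ marks at least two curves in $E$.
\item $E\subset Z_\chi$ if and only if $\chi$ marks $E$.
\end{enumerate}
\end{prps}

\begin{proof}
Let $E=E_e$ and $\Lambda=M\cap e^\perp$, and put $t=xyz$. As $e(t)=1$, the lattice
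$M$ is the direct sum of $\Lambda$ and the subgroup generated by $t$.

\emph{The ideal.} We turn the ratios at $e$ into binomials. In Cases 1 and 2 choose
an edge at $e$ with ratio of the form $z^c:x^iy^j$, and set
\[
J=(x^a-y^b,\ z^c-x^iy^j).
\]
In Case 3 set
\[
J=(x^{a+a'}-y^bz^{c'},\ \ y^{b+b'}-z^cx^{a'},\ \ z^{c+c'}-x^ay^{b'}).
\]
Up to sign, these three binomials are the maximal minors of the matrix
\begin{equation}\label{eqn-matrix}
\begin{pmatrix} y^{b'}&z^{c'}&x^{a'}\\ z^{c}&x^{a}&y^{b}\end{pmatrix},
\end{equation}
whose rows are syzygies between them. In every case the ratios used include those
of two sides $(e,f)$ and $(e,g)$ of one triangle. Since $e,f,g$ is a basis of $N$,
these ratios generate $\Lambda$.

\emph{Its resolution.} The ring $A=R/J$ is positively graded by $e$. The equations
show that if one coordinate vanishes at a point of $\Spec A$, then all three do. So
$A/tA$ has finite length, and $J$ has height at least $2$. Therefore $A$ is resolved
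by the Koszul complex of the two generators in Cases 1 and 2, and by the
Hilbert--Burch complex of \eqref{eqn-matrix} in Case 3
\cite[Theorem 20.15]{Eis95}. These resolutions are equivariant and minimal, so they
give the characters of $\Tor_k^R(A,\CC)$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & k=1 & k=2\\ \hline
\text{Cases 1, 2} & \kappa(x^a),\ \kappa(z^c) & \kappa(x^az^c)\\
\text{Case 3} & \kappa(x^{a+a'}),\ \kappa(y^{b+b'}),\ \kappa(z^{c+c'})
 & \kappa(x^{a+a'}y^{b'}),\ \kappa(x^{a+a'}z^c)
\end{array}
\]
By Section~\ref{subsection-recipe}, the column $k=1$ lists exactly the characters
that mark at least two curves in $E$. The column $k=2$ lists exactly those that
mark $E$.

\emph{The family it defines.} The resolution shows that $A$ is Cohen--Macaulay of
dimension one, so it is a finite free $\CC[t]$-module. Since the ratios generate
$\Lambda$, the ring $A[t^{-1}]$ is the group algebra of $\ZZ^3/\Lambda$. Each
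$G$-eigenspace of this algebra has rank one over $\CC[M/\Lambda]=\CC[t^{\pm1}]$.
Thus $A$ is a flat family of $G$-clusters over $\mathbb A^1=\Spec\CC[t]$, and there
is a morphism $\gamma\colon\mathbb A^1\to Y$ with $\gamma^*\cM=A$.

Each $w\in M$ equals $t^{e(w)}$ in $A[t^{-1}]$. Hence, for $t\neq0$ and so for all
$t$, the map $\gamma$ is the inclusion of the line $\{1\}\times\mathbb A^1$ in the
toric open set
\[
U=\Spec\CC[\Lambda]\times\Spec\CC[t]\subset Y
\]
of the ray through $e$. This open set meets $\pi^{-1}(0)$ in the dense orbit of $E$.

\emph{Conclusion.} The complex $K_\chi$ is equivariant for the torus $T=(\CC^*)^3$
of $\CC^3$. The action map $T\times\mathbb A^1\to U$, $(g,t)\mapsto g\gamma(t)$, is
faithfully flat, and it pulls $K_\chi$ back to $\cO_T\boxtimes\gamma^*K_\chi$. So
$E\subset\Supp\cH^i(K_\chi)$ if and only if $H^i(\gamma^*K_\chi)\neq0$, and likewise
for $F_\chi$. Now $\gamma^*K_\chi$ is the $\chi$-part of the Koszul complex of
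$x,y,z$ on $A$, whence
\[
H^{3-k}(\gamma^*K_\chi)=\Tor_k^R(A,\CC)_\chi .
\]
These are $\CC[t]$-modules of finite length, so dualising gives
\[
H^{k-2}(\gamma^*F_\chi)=\Ext^1_{\CC[t]}\bigl(\Tor_k^R(A,\CC)_\chi,\,\CC[t]\bigr),
\]
which is a module of the same length. Taking $k=1$ gives (1), and taking $k=2$
gives (2).
\end{proof}

\begin{exmpl}
Let $G=\frac1{19}(1,3,15)$ and $e=\frac1{19}(8,5,6)$. Then
\[
J=(x^2-y^2z,\ y^4-xz^2,\ z^3-xy^2)
\]
is the ideal of the curve $s\mapsto(s^8,s^5,s^6)$. Modulo $19$, its generators have
$G$-weights $2,12,7$ and its syzygies have $G$-weights $8,13$. These are the marks of
the three lines through $e$ and of $e$ itself, as drawn in \cite[\S1.2]{Cra21}.
\end{exmpl}

The next two propositions describe $Z_\chi$ in relation to the curves that $\chi$
marks and to those it does not. The first proof begins by restating for modules the
known fact that a total $G$-igsaw piece is generated by one monomial
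\cite[\S2.3]{Wor20}.

\begin{prps}\label{prps-marked}
If $\chi$ marks a curve $C$ and $Z_\chi\neq\emptyset$, then
$F_\chi\simeq\cL_\chi^{-1}\otimes\cO_C$.
\end{prps}

\begin{proof}
We use the notation of Lemma~\ref{lemma-curve}. The bundle
$\cL_\psi\otimes\cL_\chi^{-1}$ has degree $d_\psi-1\geq-1$ on $C$. So
$V=\Phi(\cL_\chi^{-1}\otimes\cO_C)$ is a module, supported at the origin, with
\[
V_\psi=\Hom(\cL_\chi|_C,\cL_\psi|_C),\qquad\dim V_\psi=d_\psi .
\]
The monomials $w_\psi m^i(m')^{d_\psi-1-i}$ with $0\leq i<d_\psi$ define $d_\psi$
elements of $V_\psi$. These are linearly independent, as they send the section $m$
to distinct members of the basis \eqref{eqn-survivors}. Hence $V$ is generated by
$\mathrm{id}\in V_\chi$, and $V/\fm V=S_\chi$.

Choose $p\in Z_\chi$. By \eqref{eqn-socle} we obtain a non-zero map
\[
V\twoheadrightarrow S_\chi\hookrightarrow\cM_p=\Phi(\cO_p).
\]
As $\Phi$ is fully faithful, it comes from a non-zero map
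$\cL_\chi^{-1}\otimes\cO_C\to\cO_p$. So $p\in C$, and the $\psi$-part of our map is
evaluation at $p$ of the sections of $\cO_C(d_\psi-1)$. This is non-zero whenever
$d_\psi\geq1$. But the map factors through $S_\chi$, so $d_\psi=0$ for all
$\psi\neq\chi$. Thus $V=S_\chi$, which is the assertion.
\end{proof}

\begin{prps}\label{prps-unmarked}
Let $\chi\neq\chi_0$, and let $C=E_e\cap E_f$ be an exceptional curve that lies in
$Z_\chi$ and is not marked by $\chi$. Then exactly one of $E_e$ and $E_f$ lies in
$Z_\chi$.
\end{prps}

\begin{proof}
Identify the subsets of $\{x,y,z\}$ with squarefree monomials. For $D=C$, $E_e$ or
$E_f$, let $\Gamma(D)$ be the simplicial complex of those squarefree $s$ that divide
some monomial of character $\chi$ surviving on $D$. Since $xyz$ vanishes on $D$, this
is a subcomplex of the circle $\partial$ with edges $xy,yz,zx$.

Monomials generate $\cL_{\chi/s}$, so $s\in\Gamma(D)$ if and only if the map
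$s\colon\cL_{\chi/s}\to\cL_\chi$ is not identically zero on $D$. The zero locus of
this map is a union of toric divisors, and the only toric divisors containing $C$
are $E_e$ and $E_f$. Hence
\[
\Gamma(E_e)\cap\Gamma(E_f)=\Gamma(C).
\]
Let $E$ be $E_e$ or $E_f$. By \eqref{eqn-xyz}, exactly one of the two maps
\[
\cL_\chi\xrightarrow{\ x\ }\cL_{\chi x}\xrightarrow{\ yz\ }\cL_\chi
\]
vanishes on $E$. So the first vanishes on $E$ if and only if $yz\in\Gamma(E)$, and
similarly for $y$ and $z$. It follows that $E\subset Z_\chi$ if and only if
$\Gamma(E)=\partial$, and that the hypothesis $C\subset Z_\chi$ means
\[
\Gamma(E_e)\cup\Gamma(E_f)=\partial .
\]

The complex $\Gamma(C)$ is contractible, by \eqref{eqn-survivors}. Indeed, if
$w_\chi\neq1$, it is a cone with apex any variable dividing $w_\chi$. If $w_\chi=1$,
then $\chi=\kappa(m)^{d_\chi}$, and $d_\chi\geq2$ because $\chi$ is non-trivial and
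does not mark $C$. In that case $m(m')^{d_\chi-1}$ survives, and $\Gamma(C)$ is the
simplex on the variables dividing $mm'$.

The Mayer--Vietoris sequence now gives
\[
H_1(\Gamma(E_e))\oplus H_1(\Gamma(E_f))\simeq H_1(\partial)=\ZZ .
\]
A proper subcomplex of $\partial$ has $H_1=0$. So exactly one of $\Gamma(E_e)$ and
$\Gamma(E_f)$ equals $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
We divide the characters into four classes.

\emph{(a) The trivial character.} By Lemma~\ref{lemma-curve}, $\chi_0$ marks no curve.
So $\cH^2(K_{\chi_0})=0$ by Proposition~\ref{prps-divisors}(1) and
Lemma~\ref{lemma-koszul}(3), and $K_{\chi_0}\simeq\cO_{\Exc(Y)}[-3]$. The derived dual
of $\cO_D$, for an effective divisor $D$, is $\cO_D(D)[-1]$. Therefore
\[
F_{\chi_0}\simeq\cO_Y(\Exc(Y))\otimes\cO_{\Exc(Y)}[2].
\]

In the remaining cases $\chi\neq\chi_0$. The object $F_\chi$ is non-zero, as $\Psi$ is
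an equivalence. By Lemma~\ref{lemma-koszul}(2) and
Proposition~\ref{prps-divisors}(1), its cohomology lies in degrees $-1$ and $0$, and
\begin{equation}\label{eqn-support}
\Supp\cH^{-1}(F_\chi)=\bigcup\,\{E\in\Exc(Y):\chi\text{ marks at least two curves in }E\}.
\end{equation}

\emph{(b) $\chi$ marks two distinct curves $C$ and $C'$.} If $Z_\chi$ were non-empty,
Proposition~\ref{prps-marked} would give $C=\Supp F_\chi=C'$. So $\cH^0(F_\chi)=0$,
and $F_\chi$ is concentrated in degree $-1$ with support \eqref{eqn-support}.

\emph{(c) $\chi$ marks exactly one curve $C$.} By \eqref{eqn-support} we have
$\cH^{-1}(F_\chi)=0$. So $Z_\chi\neq\emptyset$, and
$F_\chi\simeq\cL_\chi^{-1}\otimes\cO_C$ by Proposition~\ref{prps-marked}.

\emph{(d) $\chi\neq\chi_0$ marks no curve.} Again $\cH^{-1}(F_\chi)=0$, so
$F_\chi\simeq\cL_\chi^{-1}\otimes\cO_{Z_\chi}$. By Lemma~\ref{lemma-koszul}(1),
$Z_\chi$ is a reduced union of orbit closures in $\pi^{-1}(0)$. It is connected,
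because $H^0(\cO_{Z_\chi})$ is the $\chi$-part of $\Phi(F_\chi)=S_\chi$. It is not a
point, because $\Phi(\cO_p)$ has length $|G|>1$. So its components are exceptional
curves or divisors. By Proposition~\ref{prps-unmarked} none of them is a curve. By the
same proposition no two divisors in $Z_\chi$ meet, since they would meet in an
exceptional curve. Hence $Z_\chi$ is a single divisor $E$, and
$F_\chi\simeq\cL_\chi^{-1}\otimes\cO_E$.

Only in case (d) does $Z_\chi$ contain a divisor. By
Proposition~\ref{prps-divisors}(2), the characters in (a)--(c) therefore mark no
divisor, while a character in (d) marks $E$ and no other divisor. In particular
$\chi_0$ is the only character that marks nothing. This proves all the implications
from markings to transforms. The four classes are exhaustive, the four forms of
$F_\chi$ are mutually exclusive, and $E$ or $C$ is recovered as the support of
$F_\chi$. So the converse implications hold too.
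\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-shapes}]
Given (a)--(d), we need only check that in case (c) both ends of the edge of $C$ are
interior. One end $e$ is interior. If the other were a corner, the ratio of $C$ would
involve only two variables. This cannot happen when $e$ is in Case 3. In Case 1 all
the edges at $e$ have the same mark. In Case 2 the ratio of any edge off the line
forms a basis of $M\cap e^\perp$ together with $x^a/y^b$, so $z$ occurs in it with
exponent $c$. An edge whose ratio involves two variables is thus marked by
$\kappa(x^a)$ or $\kappa(z^c)$. In both cases $\chi$ would mark a second curve, a
contradiction.
\end{proof}

\begin{remark}
The list in Section~\ref{subsection-recipe} holds for every non-trivial finite abelian
$G\subset\SL_3(\CC)$. The proof of Theorem~\ref{theorem-main} uses that the
singularity is isolated only to identify $\pi^{-1}(0)$ with $\Exc(Y)$. If
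``exceptional'' is read as ``compact toric'', it therefore proves (1)--(3) for all
such $G$ and all $\chi\neq\chi_0$. It also shows that $F_{\chi_0}[-3]$ is the derived
dual of the structure sheaf of the reduced fibre $\pi^{-1}(0)$. These statements are
due to \cite{CCL17}. That paper also identifies the sheaf $\cH^{-1}(F_\chi)$ in case
(3), which we do not.
\end{remark}

\begin{thebibliography}{BCQ15}

\bibitem[BCQ15]{BCQ15}
R.~Bocklandt, A.~Craw and A.~Quintero V\'elez, \emph{Geometric Reid's recipe for dimer
models}, Math. Ann. \textbf{361} (2015), 689--723.

\bibitem[BH97]{BH97}
W.~Bruns and J.~Herzog, \emph{Semigroup rings and simplicial complexes}, J. Pure Appl.
Algebra \textbf{122} (1997), 185--208.

\bibitem[BKR01]{BKR01}
T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of
derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

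\bibitem[CCL17]{CCL17}
S.~Cautis, A.~Craw and T.~Logvinenko, \emph{Derived Reid's recipe for abelian subgroups
of $\SL_3(\CC)$}, J. Reine Angew. Math. \textbf{727} (2017), 1--48.

\bibitem[CI04]{CI04}
A.~Craw and A.~Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by
variation of GIT quotient}, Duke Math. J. \textbf{124} (2004), 259--307.

\bibitem[CL09]{CL09}
S.~Cautis and T.~Logvinenko, \emph{A derived approach to geometric McKay correspondence
in dimension three}, J. Reine Angew. Math. \textbf{636} (2009), 193--236.

\bibitem[CLY26]{CLY26}
A.~Craw, H.-Y.~Lin and R.~Yamagishi, \emph{The Cautis--Logvinenko conjecture},
arXiv:2607.25982.

\bibitem[CR02]{CR02}
A.~Craw and M.~Reid, \emph{How to calculate $A$-Hilb $\CC^3$}, Geometry of toric
varieties, S\'emin. Congr. \textbf{6}, Soc. Math. France, 2002, 129--154.

\bibitem[Cra05]{Cra05}
A.~Craw, \emph{An explicit construction of the McKay correspondence for $A$-Hilb
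$\CC^3$}, J. Algebra \textbf{285} (2005), 682--705.

\bibitem[Cra21]{Cra21}
A.~Craw, \emph{Gale duality and the linearisation map for noncommutative crepant
resolutions}, arXiv:2109.09565.

\bibitem[Eis95]{Eis95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad.
Texts in Math. \textbf{150}, Springer, 1995.

\bibitem[GSV83]{GSV83}
G.~Gonzalez-Sprinberg and J.-L.~Verdier, \emph{Construction g\'eom\'etrique de la
correspondance de McKay}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 409--449.

\bibitem[Her70]{Her70}
J.~Herzog, \emph{Generators and relations of abelian semigroups and semigroup rings},
Manuscripta Math. \textbf{3} (1970), 175--193.

\bibitem[IN00]{IN00}
Y.~Ito and H.~Nakajima, \emph{McKay correspondence and Hilbert schemes in dimension
three}, Topology \textbf{39} (2000), 1155--1191.

\bibitem[KV00]{KV00}
M.~Kapranov and E.~Vasserot, \emph{Kleinian singularities, derived categories and Hall
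algebras}, Math. Ann. \textbf{316} (2000), 565--576.

\bibitem[Log10]{Log10}
T.~Logvinenko, \emph{Reid's recipe and derived categories}, J. Algebra \textbf{324}
(2010), 2064--2087; arXiv:0812.4503.

\bibitem[McK80]{McK80}
J.~McKay, \emph{Graphs, singularities, and finite groups}, Proc. Sympos. Pure Math.
\textbf{37}, Amer. Math. Soc., 1980, 183--186.

\bibitem[Nak01]{Nak01}
I.~Nakamura, \emph{Hilbert schemes of abelian group orbits}, J. Algebraic Geom.
\textbf{10} (2001), 757--779.

\bibitem[Rei97]{Rei97}
M.~Reid, \emph{McKay correspondence}, arXiv:alg-geom/9702016.

\bibitem[Wor20]{Wor20}
B.~Wormleighton, \emph{Walls for $G$-Hilb via Reid's recipe}, SIGMA \textbf{16} (2020),
Paper No.~106.

\end{thebibliography}

\end{document}
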